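\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}

\title{A short proof that the weak geometric lemma is bilateral\\
on the ADR boundary of a uniform domain}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of a theorem conjectured by David and Mayboroda and
proved by Pathak: for the codimension one Ahlfors--David regular boundary of a
uniform domain, the Weak Geometric Lemma implies the Bilateral Weak Geometric
Lemma, and so uniform rectifiability. One application of Fubini's theorem
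replaces the inductive construction of cubes in the original proof.
\end{abstract}

\section{Introduction}

This note concerns a conjecture of David and Mayboroda
\cite[Remark 6.10]{DM22}, as formulated in \cite{Pa26}.

\begin{conjecture}\label{conj}
Suppose that $\Omega\subset\R^n$ is a uniform domain whose boundary $E$ is
Ahlfors--David regular of dimension $n-1$ and satisfies the Weak Geometric
Lemma. Then the Bilateral Weak Geometric Lemma holds for $E$, and $E$ is
uniformly rectifiable.
\end{conjecture}

Nothing is assumed about the exterior of $\Omega$. Our purpose is to simplify
the proof of the following result.

\begin{theorem}[Pathak \cite{Pa26}]\label{thm1}
Conjecture~\ref{conj} holds in every dimension $n\ge2$.
\end{theorem}

Uniform rectifiability was introduced by David and Semmes \cite{DS91,DS93} in
connection with the $L^2$ boundedness of singular integrals. They proved that an
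Ahlfors--David regular set is uniformly rectifiable if and only if it satisfies
the Bilateral Weak Geometric Lemma \cite[Part I, Theorem 2.4]{DS93}. As in
\cite{Pa26}, this gives the last clause of the conjecture. It is the only result
that our proof quotes, and it plays no part in the passage from the one-sided
condition to the bilateral one.

In uniform domains, uniform rectifiability of the boundary is tied to the
behavior of elliptic measure \cite{HMMTZ21} and of the Green function
\cite{DM22}. It is also equivalent to the existence of exterior corkscrews
\cite{DJ90,AHMNT17}. The geometric fact behind \cite{AHMNT17} is their
Lemma 4.1: if $E$ is \emph{bilaterally} close to a hyperplane in a ball, then
$\Omega$ occupies exactly one side of the hyperplane there, up to a thin slab.
We shall reach the same conclusion from one-sided closeness.

The closest earlier work is \cite{Pa26}, and we keep its main geometric idea. If
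$\Omega$ occupies both sides of the hyperplane, then Harnack chains crossing it
produce holes at many scales, and these conflict with Ahlfors--David regularity.
The use of a crossing curve, and of a corkscrew ball that is too large for the
slab, already occurs in \cite{AHMNT17}. Most of the proof in \cite{Pa26} is spent
on deriving the conflict. It builds generations of removed and surviving dyadic
cubes, fits a cube into each hole, follows the surviving volume through an
induction, and finally covers $E$ by the survivors. We need none of this
construction. We treat each scale separately by a double count, and compare the
result with the area of a disc. That holes of very different sizes are disjoint
is a standard observation about porous sets (see for instance
\cite[Section 2]{IV13}), and the double count is modeled on the classical
estimate for the Marcinkiewicz integral \cite[Chapter I, \S2.3]{St70}.

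\medskip
\noindent\textbf{Notation.} Throughout, $d=n-1\ge1$, $E=\partial\Omega$,
$\sigma=\mathcal H^d|_E$ and $\delta(z)=\dist(z,E)$. Balls are open. For a subset
$W$ of a hyperplane, $|W|$ is its $d$-dimensional Lebesgue measure, which we call
area. The area of a $d$-dimensional unit disc is $\omega_d$.

\begin{definition}[Ahlfors--David regularity]
The set $E$ is \emph{Ahlfors--David regular} (ADR) if $\diam E>0$ and, for some
$C_0\ge1$,
\[
C_0^{-1}r^d\le\sigma(B(x,r))\le C_0r^d
\qquad(x\in E,\ 0<r<\diam E).
\]
\end{definition}

\begin{definition}[Uniform domain]
A domain $\Omega$ is \emph{uniform} if there are $c\in(0,1)$ and $M,C_1>1$ with
the following two properties.
\begin{itemize}
\item \emph{Corkscrews.} For $x\in E$ and $0<r<\diam E$, the set
$\Omega\cap B(x,r)$ contains a ball of radius $cr$.
\item \emph{Harnack chains.} For $A,A'\in\Omega$ there are balls
$B_1,\dots,B_K\subset\Omega$, each meeting the next, with $A\in B_1$,
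$A'\in B_K$, and
\[
K\le M\Big(2+\log_2^+\frac{|A-A'|}{\min\{\delta(A),\delta(A')\}}\Big),
\qquad
C_1^{-1}\le\frac{\diam B_k}{\dist(B_k,E)}\le C_1.
\]
\end{itemize}
\end{definition}

\begin{definition}[Beta numbers]
For $x\in E$ and $t>0$, with $P$ ranging over affine hyperplanes, put
\begin{align*}
\beta_E(x,t)&=\frac1t\inf_P\ \sup_{y\in E\cap B(x,t)}\dist(y,P),\\
b\beta_E(x,t)&=\frac1t\inf_P\Big(\sup_{y\in E\cap B(x,t)}\dist(y,P)
+\sup_{z\in P\cap B(x,t)}\delta(z)\Big).
\end{align*}
\end{definition}

\begin{definition}[Weak geometric lemmas]
A measurable set $S\subset E\times(0,\infty)$ is a \emph{Carleson set} if, for
some $C$,
\[
\int_0^R\int_{B(w,R)}\chi_S(x,t)\,d\sigma(x)\,\frac{dt}{t}\le CR^d
\qquad(w\in E,\ R>0).
\]
The \emph{Weak Geometric Lemma} (WGL) holds for $E$ if $\{\beta_E>\eps\}$ is a
Carleson set for every $\eps>0$. The \emph{Bilateral Weak Geometric Lemma}
(BWGL) is the same condition on the sets $\{b\beta_E>\eps\}$.
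\end{definition}

\begin{definition}[Uniform rectifiability]
An ADR set $E$ is \emph{uniformly rectifiable} if there are $\theta,\Lambda>0$
such that, whenever $x\in E$ and $0<r<\diam E$, some $\Lambda$-Lipschitz image
$\Gamma$ of a ball of radius $r$ in $\R^d$ satisfies
$\sigma(\Gamma\cap B(x,r))\ge\theta r^d$.
\end{definition}

\section{Outline of the argument}

Suppose that, in a unit ball $B$ centered on $E$, the set $E$ lies within a small
distance $h$ of a hyperplane $P$. Removing this slab from $B$ leaves two caps. At
least one lies in $\Omega$, by the corkscrew condition.

If both do, then for every $r$ with $h\le r\ll1$, each point of $E\cap\frac12B$
is within distance about $r$ of a disc in $P$, of radius about $r$, on which
$\delta\approx r$. By Fubini's theorem, the area of
$\{z\in P\cap B:\delta(z)\approx r\}$ is then bounded below \emph{independently
of $r$}. These sets are disjoint for well separated values of $r$, so for small
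$h$ they cannot all fit in $P\cap B$.

Hence exactly one cap lies in $\Omega$. Every segment from one cap to the other
then meets $E$, so all of $P\cap B$ is close to $E$.

\section{Proof of Theorem \ref{thm1}}

We first prove an estimate in a single ball. With $4$ in place of $3$, it is
implicit in \cite{Pa26}. Fix the constants
\[
\lambda=(1+C_1)^{5M},\qquad L=20MC_1\lambda,\qquad
N=\big\lceil C_0^2(2L)^{2d}\big\rceil,\qquad
h_0=\min\big\{c,\tfrac12L^{-2N-1}\big\}.
\]

\begin{theorem}\label{thm2}
Let $\Omega$ be a uniform domain with ADR boundary $E$, let $x\in E$, and let
$0<t<\diam E$. If $\beta_E(x,t)<h_0$, then $b\beta_E(x,t)\le3\beta_E(x,t)$.
\end{theorem}

\begin{proof}
Rescale so that $t=1$, write $B=B(x,1)$, and take any $h$ with
$\beta_E(x,1)<h<h_0$. Choose a hyperplane $P$, and then coordinates, such that
$P=\{z_n=0\}$, $x=x_ne_n$, and $|y_n|<h$ for all $y\in E\cap B$. The caps
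\[
B^\pm=\{z\in B:\pm z_n\ge h\}
\]
are convex and miss $\partial\Omega$, so each lies either in $\Omega$ or in
$\R^n\setminus\overline\Omega$. A corkscrew ball for $B$ has radius $c>h$ and
therefore meets a cap. Thus at least one cap lies in $\Omega$. In Steps 1 and 2
we assume that both do, and reach a contradiction.

\medskip
\noindent\emph{Step 1: crossing the hyperplane.}
Let $F=E\cap B(x,\frac12)$, and for $h\le r\le\frac1{2L}$ let
\[
W_r=\{z\in P\cap B:\ r/L<\delta(z)<Lr\}.
\]
We claim that
\begin{equation}\label{disc}
|W_r\cap B(y,Lr)|\ge\omega_d\,(r/L)^d\qquad\text{for every }y\in F.
\end{equation}
Put $A^\pm=y\pm3re_n$. Then $B(A^\pm,r)\subset B^\pm\subset\Omega$, so
$r\le\delta(A^\pm)\le3r$. As $|A^+-A^-|=6r$, a Harnack chain of at most $5M$
balls joins $A^+$ to $A^-$. On each ball we have
$\sup\delta\le(1+C_1)\inf\delta$. Hence $r/\lambda\le\delta\le3\lambda r$ on the
whole chain, and each ball has diameter at most $3C_1\lambda r$. The chain is
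connected and has points on both sides of $P$, so it contains some $p\in P$, and
\[
\delta(p)\ge r/\lambda\ge2r/L,\qquad
|p-y|\le3r+15MC_1\lambda r\le(L-1)r.
\]
Every $z$ in the disc $P\cap B(p,r/L)$ therefore satisfies
$r/L<\delta(z)\le|z-y|<Lr\le\frac12$. So this disc lies in $W_r\cap B(y,Lr)$,
which proves \eqref{disc}.

\medskip
\noindent\emph{Step 2: the double count.}
Integrate \eqref{disc} over $F$. By Fubini's theorem and regularity,
\begin{equation}\label{count}
\frac{\omega_d\,(r/L)^d}{2^dC_0}
\le\int_F|W_r\cap B(y,Lr)|\,d\sigma(y)
=\int_{W_r}\sigma\big(F\cap B(z,Lr)\big)\,dz
\le C_0(2Lr)^d\,|W_r|.
\end{equation}
In the last inequality we used that, for $z\in W_r$, the ball $B(z,Lr)$ lies in a
ball of radius $2Lr\le1<\diam E$ centered on $E$. The powers of $r$ cancel, and
we obtain
\[
|W_r|\ge\omega_d/N .
\]
Since $h<h_0$, this applies to the $N+1$ radii $r=h,\,hL^2,\dots,hL^{2N}$. The
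corresponding intervals $(r/L,Lr)$ are disjoint, and hence so are the sets $W_r$.
Their total area exceeds $\omega_d$, yet they all lie in the disc $P\cap B$, of
radius at most $1$. This is a contradiction.

\medskip
\noindent\emph{Step 3: the bilateral estimate.}
We now know that exactly one cap lies in $\Omega$. Let $z\in P\cap B$, so that
$|z|<1$, and put $z^\pm=(1-h)z\pm he_n$. Since $|x_n|<h<\frac25$,
\[
|z^\pm-x|^2\le(1-h)^2+4h^2<1,
\]
and so $z^\pm\in B^\pm$. The segment $[z^-,z^+]$ has exactly one endpoint in
$\Omega$, so it meets $E$. All its points are within $2h$ of $z$, and thus
$\delta(z)\le2h$. It follows that $b\beta_E(x,1)\le h+2h$. Now let $h$ decrease
to $\beta_E(x,1)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm1}]
Given $\eps>0$, put $\eta=\frac13\min\{\eps,h_0\}$ and $D=\diam E$. By
Theorem~\ref{thm2},
\[
\{b\beta_E>\eps\}\subset\{\beta_E>\eta\}\cup\big(E\times[D,\infty)\big).
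\]
The first set on the right is a Carleson set by the WGL. The second is empty if
$D=\infty$. If $D<\infty$, then $\sigma(E)<\infty$, and the Carleson integral of
the second set is at most $\sigma(E)\log^+(R/D)\le\sigma(E)D^{-d}R^d$. So $E$
satisfies the BWGL, and it is uniformly rectifiable by
\cite[Part I, Theorem 2.4]{DS93}.
\end{proof}

\begin{remark}
Any hyperplane through $x$ shows that $b\beta_E(x,t)\le2$. So
Theorem~\ref{thm2} gives
\[
\beta_E(x,t)\le b\beta_E(x,t)\le 2h_0^{-1}\beta_E(x,t)
\qquad(x\in E,\ 0<t<\diam E)
\]
for every uniform domain with ADR boundary, whether or not the WGL holds.
\end{remark}

\begin{remark}
In Theorem~\ref{thm2}, regularity enters only through \eqref{count}. There
$\sigma$ may be replaced by any Borel measure $\mu$ on $F$ such that
$\mu(F)\ge2^{-d}C_0^{-1}$ and $\mu(B(z,s))\le C_0s^d$ for all balls $B(z,s)$.
\end{remark}

\section{Counterexamples without Harnack chains}

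Theorem~\ref{thm2} fails if only corkscrews are assumed. Let
$E=\{z:z_n=0,\ z_1\le0\}$ and $\Omega=\R^n\setminus E$. Then $E$ is ADR, $\Omega$
has corkscrews, and $\beta_E\equiv0$. However,
$b\beta_E(0,t)=b\beta_E(0,1)\ge\frac18$ for all $t>0$. Indeed, if a hyperplane
contains points $p$ and $q$ with $|p|<\frac18$ and $|q+\frac12e_1|<\frac18$, then
it contains $2p-q$. This point is within $\frac38$ of $\frac12e_1$, so it lies in
$B(0,1)$ at distance more than $\frac18$ from $E$.

This half-hyperplane is still uniformly rectifiable. To see that
Theorem~\ref{thm1} also fails without uniformity, one can use, as in \cite{Pa26},
the example of David and Semmes \cite[Section 20]{DS91}: a one-dimensional ADR
subset of the plane that satisfies the WGL but is not uniformly rectifiable.

\end{document}
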